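\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage,indentfirst,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Short proofs of the limit theorems\\for the coupon collector's brothers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A collector draws coupons of $n$ equally likely types and hands the duplicates down an infinite line of brothers. Ilienko proved that, at the moment the collector finishes, the normalized numbers of empty spots in the brothers' albums converge in distribution in $\mathbb R^\infty$ to a sequence whose entries all equal the same exponential random variable. We prove this in half a page, using Chebyshev's inequality for a binomial variable and the fact that an album never loses a coupon. We also give short proofs of his two companion theorems, on delayed counts and on completion times.
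\end{abstract}

\section{Introduction}

The extended coupon collector's problem asks what becomes of the duplicates in the classical one. Coupons are drawn independently and uniformly from $n$ types. There are albums numbered $0,1,2,\ldots$, and the $(r+1)^{th}$ copy of each type goes to album $r$. Album $0$ belongs to the main collector, and album $r\ge1$ to his $r^{th}$ brother. Write $T_r^{(n)}$ for the number of draws needed to fill album $r$, and $U_r^{(n)}$ for the number of spots still empty in album $r$ after $T_0^{(n)}$ draws. Thus $U_r^{(n)}$ counts the types seen at most $r$ times when the main collector finishes.

The Gumbel limit law for each $T_r^{(n)}$ goes back to Erd\H{o}s and R\'enyi \cite{ER}. The mean of $U_r^{(n)}$ was found in \cite{Pint} for $r=1$ and in \cite{Foa01}, \cite{Foa03}, and \cite{AOR} for all $r$. It is asymptotic to $\ln^rn/r!$. Doumas and Papanicolaou \cite{DP18} asked for the limiting distribution, and Ilienko \cite{Il20} answered that the variables $r!\,U_r^{(n)}/\ln^rn$, $r\ge1$, converge jointly to a single $\mathsf{Exp}(1)$ variable (Theorem \ref{main_th} below). His proof combines a Poisson limit for thinned multilevel point processes with a theorem that converts thinning into normalization.

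Three other approaches are known to us. Papanicolaou and Doumas \cite{PD20} treated $r=1$ by an asymptotic analysis of the generating function from \cite{Foa01}. Long \cite{Long} obtained the joint limit from a representation through spacings of exponential order statistics and the martingale limit of the Yule process. Closest to the present note is the work of Saunders \cite{Sau} on the numbers of types seen \emph{exactly} $k$ times, whose Corollary 1.2 contains an equivalent form of the joint limit. He computes two moments of these numbers after a non-random number of draws and then appeals to the Erd\H{o}s--R\'enyi theorem. The delicate point on that route is the passage to the random time $T_0^{(n)}$, since the exact counts go both up and down. In the arXiv version of \cite{Sau}, this step is asserted rather than proved.

We keep the idea of concentration at a non-random time, but apply it in continuous time to the numbers of types seen \emph{at most} $r$ times. These are binomial, so no second moment has to be computed. They are also monotone in time, so the passage to the random time reduces to the inclusions \eqref{sandwich}, which handle all albums at once. The proof needs no point process limits, transforms, martingales, or conditioning, and no earlier result on the coupon collector. Its ingredients are classical. Poissonization follows Holst \cite{Hol86} and was used for this problem in \cite{AOR}, \cite{Il20}, and \cite{Long}. Chebyshev's inequality combined with monotonicity is the usual way to prove laws of large numbers for occupancy counts (see Section 4 of \cite{GHP}).

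For completeness, we also reprove the other two limit theorems of \cite{Il20}. The geometric limit for delayed counts (Theorem \ref{second_th}) turns out to follow from Theorem \ref{main_th}. The asymptotic independence of completion times (Theorem \ref{third_th}) is a direct calculation.

\section{Preliminaries and main results}

Write $\mathbb N_0=\mathbb N\cup\{0\}$. Unless stated otherwise, limits are taken as $n\to\infty$. We rely on two textbook facts.

First, random elements $X^{(n)}$ of $\mathbb R^\infty$, with the product topology, converge in distribution to $X$ if and only if their finite-dimensional distributions converge (see \cite{Bil}, Section 2). In particular, it suffices that, for all $s\in\mathbb N$ and $y_1,\ldots,y_s\in\mathbb R$,
\begin{equation}
\label{fdd}
\mathbb P\bigl\{X_1^{(n)}>y_1,\ldots,X_s^{(n)}>y_s\bigr\}\to\mathbb P\{X_1>y_1,\ldots,X_s>y_s\}.
\end{equation}

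Second, let $\Pi_1,\ldots,\Pi_n$ be independent unit-rate Poisson counting processes, and regard a jump of $\Pi_i$ as the arrival of a coupon of type $i$. Then the successive types are independent and uniform, and the gaps between arrivals are exponential with mean $1/n$, independent of each other and of the types (see \cite{LP}, Chapters 5 and 7).

We may therefore define $T_r^{(n)}$ and $U_r^{(n)}$ from this sequence of types. The number of empty spots in album $r$ at time $t\ge0$ is
\[
V_r(t)=\card\{i\le n\colon\Pi_i(t)\le r\},
\]
a non-increasing function of $t$. Let $\tau_r=\min\{t\colon V_r(t)=0\}$ and $\tau=\tau_0$, where the dependence on $n$ is suppressed. As $\tau$ is the arrival time of coupon number $T_0^{(n)}$, we have the exact identity
\begin{equation}
\label{UV}
U_r^{(n)}=V_r(\tau),\qquad r\in\mathbb N_0.
\end{equation}

The following three statements are Theorems 2.1--2.3 of \cite{Il20}. The first is the main one.

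\begin{theorem}
\label{main_th}
With $E\sim\mathsf{Exp}(1)$,
\[
\biggl(\frac{r!\,U_r^{(n)}}{\ln^rn},r\in\mathbb N\biggr)\xrightarrow d(E,E,\ldots)\quad\text{in }\mathbb R^\infty.
\]
\end{theorem}

If each brother's album is inspected somewhat later, no normalization is needed.

\begin{theorem}
\label{second_th}
For each $r\in\mathbb N$, let $d_r^{(n)}=rn\ln\ln n+o(n)$ be non-random positive integers, and let $\hat U_r^{(n)}$ be the number of empty spots in album $r$ after $T_0^{(n)}+d_r^{(n)}$ draws. Then
\[
\bigl(\hat U_r^{(n)},r\in\mathbb N\bigr)\xrightarrow d(G_r,r\in\mathbb N)\quad\text{in }\mathbb R^\infty,
\]
where, given $E\sim\mathsf{Exp}(1)$, the variables $G_r\sim\mathsf{Pois}(E/r!)$ are independent. Equivalently, for $u_r\in[0,1]$,
\begin{equation}
\label{pgf}
\mathbb E\prod_{r=1}^\infty u_r^{G_r}
=\mathbb E\exp\Bigl(-E\sum_{r=1}^\infty\frac{1-u_r}{r!}\Bigr)
=\Bigl(\mathrm e-\sum_{r=1}^\infty\frac{u_r}{r!}\Bigr)^{-1}.
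\end{equation}
\end{theorem}

The last statement concerns the times at which the albums are filled.

\begin{theorem}
\label{third_th}
For independent $B_r$, $r\in\mathbb N_0$, with $\mathbb P\{B_r\le x\}=\exp(-\mathrm e^{-x}/r!)$, $x\in\mathbb R$,
\[
\biggl(\frac{T_r^{(n)}}n-\ln n-r\ln\ln n,r\in\mathbb N_0\biggr)\xrightarrow d(B_r,r\in\mathbb N_0)\quad\text{in }\mathbb R^\infty.
\]
\end{theorem}

\section{Proof of Theorem \ref{main_th}}
\label{proof_sec}

Fix $s\in\mathbb N$ and $y_1,\ldots,y_s\in\mathbb R$. Put $y=\max\{0,y_1,\ldots,y_s\}$ and
\[
A(t)=\Bigl\{\frac{r!\,V_r(t)}{\ln^rn}>y_r\ \text{ for }r=1,\ldots,s\Bigr\}.
\]
By \eqref{fdd} and \eqref{UV}, we have to show that $\mathbb P(A(\tau))\to\mathrm e^{-y}$. If $\tau\le t$, then $V_r(\tau)\ge V_r(t)$ for all $r$. Otherwise, $V_r(\tau)\le V_r(t)$ for all $r$. Hence, for every $t\ge0$,
\begin{equation}
\label{sandwich}
\{\tau\le t\}\cap A(t)\ \subset\ A(\tau)\ \subset\ \{\tau\le t\}\cup A(t).
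\end{equation}

Fix $x>0$ and, for $n>x$, take $t=\ln(n/x)$. Since the $\Pi_i(t)$ are independent $\mathsf{Pois}(t)$ variables,
\begin{equation}
\label{tau}
\mathbb P\{\tau\le t\}=(1-\mathrm e^{-t})^n=\Bigl(1-\frac xn\Bigr)^n\to\mathrm e^{-x}.
\end{equation}
For the same reason $V_r(t)$ is binomial, so
\[
\Var V_r(t)\le\mathbb EV_r(t)=n\mathrm e^{-t}\sum_{k=0}^r\frac{t^k}{k!}\sim x\,\frac{\ln^rn}{r!}.
\]
For $r\ge1$, the variable $r!\,V_r(t)/\ln^rn$ thus has mean tending to $x$ and variance tending to $0$. By Chebyshev's inequality, it tends to $x$ in probability. Therefore $\mathbb P(A(t))\to1$ if $x>y$, and $\mathbb P(A(t))\to0$ if $x<y$. Now \eqref{sandwich} and \eqref{tau} give
\[
\liminf_{n\to\infty}\mathbb P(A(\tau))\ge\mathrm e^{-x}\quad\text{for }x>y,
\qquad
\limsup_{n\to\infty}\mathbb P(A(\tau))\le\mathrm e^{-x}\quad\text{for }0<x<y.
\]
Letting $x\to y$ finishes the proof, the upper bound being trivial when $y=0$.\qed

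\begin{remark}
The inclusions \eqref{sandwich} hold pathwise, so the dependence between $\tau$ and the counts never has to be examined. The limit is the same in every album because the only event in the two bounds with a non-degenerate limiting probability, $\{\tau\le t\}=\{n\mathrm e^{-\tau}\ge x\}$, does not involve $r$.
\end{remark}

\section{Proof of Theorems \ref{second_th} and \ref{third_th}}

In \cite{Il20}, the limit of the normalized counts is recovered from that of the thinned ones. For Theorem \ref{second_th} we go in the opposite, easier direction, since the delay itself acts as a thinning.

\begin{proof}[Proof of Theorem \ref{second_th}]
Let $\mathcal F$ be the $\sigma$-field of events up to the stopping time $\tau$. By the strong Markov property, $\Pi_i'(h)=\Pi_i(\tau+h)-\Pi_i(\tau)$, $i\le n$, are unit-rate Poisson processes, independent of each other and of $\mathcal F$. Fix $s\in\mathbb N$, $u_1,\ldots,u_s\in[0,1]$, and $z\in\mathbb R$. For $1\le r\le s$ and large $n$, put
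\[
h_r=r\ln\ln n+z>0,\qquad p_r=\mathrm e^{-h_r}=\mathrm e^{-z}\ln^{-r}n,\qquad W_r(z)=V_r(\tau+h_r).
\]
Write $W_r(z)=Q_r+R_r$, where $Q_r$ counts the types with $\Pi_i(\tau)=r$ and $\Pi_i'(h_r)=0$.

Each type counted by $R_r$ satisfies $\Pi_i(\tau)\le r-1$ and $\Pi_i'(h_r)\le r$. Hence
\[
\mathbb P\{R_r\ne0\mid\mathcal F\}\le U_{r-1}^{(n)}\,p_r\sum_{k=0}^r\frac{h_r^k}{k!}
=\frac{U_{r-1}^{(n)}}{\ln^{r-1}n}\cdot O\Bigl(\frac{(\ln\ln n)^r}{\ln n}\Bigr).
\]
The right-hand side tends to $0$ in probability by Theorem \ref{main_th} (note that $U_0^{(n)}=0$). Bounded convergence then gives $\mathbb P\{R_r\ne0\}\to0$.

Given $\mathcal F$, the variables $Q_r\sim\mathsf{Bin}\bigl(U_r^{(n)}-U_{r-1}^{(n)},p_r\bigr)$ are independent, because they involve disjoint sets of types. By Theorem \ref{main_th}, the variables $p_r\bigl(U_r^{(n)}-U_{r-1}^{(n)}\bigr)$ converge jointly in distribution to $\mathrm e^{-z}E/r!$. Set $c=\sum_{r=1}^s(1-u_r)/r!$. Since $p_r\to0$ and the products below lie in $[0,1]$,
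\[
\mathbb E\prod_{r=1}^su_r^{Q_r}
=\mathbb E\prod_{r=1}^s\bigl(1-(1-u_r)p_r\bigr)^{U_r^{(n)}-U_{r-1}^{(n)}}
\to\mathbb E\exp(-c\,\mathrm e^{-z}E)=\frac1{1+c\,\mathrm e^{-z}}.
\]
As $\mathbb P\{R_r\ne0\}\to0$, the same limit holds with $W_r(z)$ in place of $Q_r$.

Finally, $\hat U_r^{(n)}=V_r(\tau+D_r)$, where $D_r$ is the time taken by the first $d_r^{(n)}$ arrivals after $\tau$. This time has mean $d_r^{(n)}/n=r\ln\ln n+o(1)$ and variance $d_r^{(n)}/n^2\to0$. So, for each $z>0$, monotonicity yields $W_r(z)\le\hat U_r^{(n)}\le W_r(-z)$ for all $r\le s$ with probability tending to $1$. All limit points of $\mathbb E\prod_{r=1}^su_r^{\hat U_r^{(n)}}$ therefore lie between $(1+c\,\mathrm e^{z})^{-1}$ and $(1+c\,\mathrm e^{-z})^{-1}$. Letting $z\downarrow0$ shows that the limit is $(1+c)^{-1}$, which is \eqref{pgf} with $u_r=1$ for $r>s$. Thus the finite-dimensional distributions converge.
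\end{proof}

The next proof uses the same inclusion-exclusion as Section 6 of \cite{Il20}, but only for half-lines, and bounds the pair terms by independence of increments. The return to discrete time is the standard one, as in \cite{Hol86}.

\begin{proof}[Proof of Theorem \ref{third_th}]
Fix $x_0,\ldots,x_s\in\mathbb R$ and put $t_r=\ln n+r\ln\ln n+x_r$, so that $0<t_0<\ldots<t_s$ for large $n$. The events $C_r=\{\Pi_1(t_r)\le r\}$ satisfy
\[
n\,\mathbb P(C_r)=\frac{\mathrm e^{-x_r}}{\ln^rn}\sum_{k=0}^r\frac{t_r^k}{k!}\to\frac{\mathrm e^{-x_r}}{r!}.
\]
For $q<r$ we have $t_r-t_q\to\infty$, and so
\[
\mathbb P(C_q\cap C_r)\le\mathbb P(C_q)\,\mathbb P\{\Pi_1(t_r)-\Pi_1(t_q)\le r\}=o(1/n).
\]
By independence of the $\Pi_i$ and the Bonferroni inequalities,
\[
\mathbb P\{\tau_0\le t_0,\ldots,\tau_s\le t_s\}
=\bigl(1-\mathbb P(C_0\cup\ldots\cup C_s)\bigr)^n
\to\prod_{r=0}^s\exp\Bigl(-\frac{\mathrm e^{-x_r}}{r!}\Bigr).
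\]
This is the claim with $\tau_r$ in place of $T_r^{(n)}/n$.

Given $T_r^{(n)}=k$, the variable $\tau_r$ is a sum of $k$ independent gaps, with mean $k/n$ and variance $k/n^2$. Collecting $r+1$ full sets one after another, each from scratch, certainly fills album $r$. Each set takes $n\sum_{j=1}^n1/j\le n(1+\ln n)$ draws on average. Hence
\[
\mathbb E\Bigl(\tau_r-\frac{T_r^{(n)}}n\Bigr)^2=\frac{\mathbb ET_r^{(n)}}{n^2}\le\frac{(r+1)(1+\ln n)}n\to0,
\]
and Slutsky's lemma completes the proof.
\end{proof}

\section{Concluding remarks and open problems}

Long \cite{Long} asks how much of Theorem \ref{main_th} survives when the album index grows with $n$, and Saunders \cite{Sau} considers indices of order $o(\ln n)$ for the exact counts. The argument of Section \ref{proof_sec} covers any $r=r(n)\ge1$ with $r/\ln n\to\rho\in[0,1)$. Indeed, for $t=\ln(n/x)$,
\[
\frac{r!\,\mathbb EV_r(t)}{\ln^rn}
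=x\Bigl(1-\frac{\ln x}{\ln n}\Bigr)^r\sum_{j=0}^r\frac{r!}{(r-j)!\,t^j}
\to g(x):=\frac{x^{1-\rho}}{1-\rho},
\]
because the $j^{th}$ summand tends to $\rho^j$ and is eventually dominated by $\bigl(\frac{1+\rho}2\bigr)^j$, uniformly in $j$. Also, $\ln^rn/r!\ge\ln n$ for $1\le r\le\ln n$, so Chebyshev's inequality gives $r!\,V_r(t)/\ln^rn\to g(x)$ in probability. Since $g$ is an increasing bijection of $(0,\infty)$, the inclusions \eqref{sandwich} show as before that $\mathbb P\{r!\,U_r^{(n)}/\ln^rn>g(y)\}\to\mathrm e^{-y}$ for all $y>0$. In other words,
\[
\frac{r!\,U_r^{(n)}}{\ln^rn}\xrightarrow d\frac{E^{1-\rho}}{1-\rho}.
\]
Within this range, the limit is exponential exactly when $r=o(\ln n)$.

We have not addressed two further questions raised in \cite{Il20}, namely rates of convergence and unequal coupon probabilities. In the latter setting, \eqref{sandwich} still holds and $V_r(t)$ is still a sum of independent indicators. It would be interesting to characterize the probability vectors for which a single random variable continues to govern all the albums.

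\begin{thebibliography}{99}

\bibitem{AOR}
I.~Adler, S.~Oren, and S.~M. Ross.
\newblock The coupon-collector's problem revisited.
\newblock {\em J. Appl. Probab.}, 40(2):513--518, 2003.

\bibitem{Bil}
P.~Billingsley.
\newblock {\em Convergence of probability measures}, 2nd ed.
\newblock New York: Wiley, 1999.

\bibitem{DP18}
A.~V. Doumas and V.~G. Papanicolaou.
\newblock The siblings of the coupon collector.
\newblock {\em Theory Probab. Appl.}, 62(3):444--470, 2018.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi.
\newblock On a classical problem of probability theory.
\newblock {\em Publ. Math. Inst. Hung. Acad. Sci., Ser. A}, 6:215--220, 1961.

\bibitem{Foa01}
D.~Foata, G.-N. Han, and B.~Lass.
\newblock Les nombres hyperharmoniques et la fratrie du collectionneur de vignettes.
\newblock {\em S\'emin. Lothar. Comb.}, 47:B47a, 2001.

\bibitem{Foa03}
D.~Foata and D.~Zeilberger.
\newblock The collector's brotherhood problem using the Newman--Shepp symbolic method.
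\newblock {\em Algebra Univers.}, 49(4):387--395, 2003.

\bibitem{GHP}
A.~Gnedin, B.~Hansen, and J.~Pitman.
\newblock Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws.
\newblock {\em Probab. Surv.}, 4:146--171, 2007.

\bibitem{Hol86}
L.~Holst.
\newblock On birthday, collectors', occupancy and other classical urn problems.
\newblock {\em Int. Stat. Rev.}, 54:15--27, 1986.

\bibitem{Il20}
A.~Ilienko.
\newblock Limit theorems in the extended coupon collector's problem.
\newblock arXiv:2002.00650, 2020.

\bibitem{LP}
G.~Last and M.~Penrose.
\newblock {\em Lectures on the Poisson process.}
\newblock Cambridge: Cambridge University Press, 2017.

\bibitem{Long}
C.~D. Long.
\newblock Extremality and limit laws for the siblings of the coupon collector.
\newblock arXiv:2606.29635, 2026.

\bibitem{PD20}
V.~G. Papanicolaou and A.~V. Doumas.
\newblock The coupon collector's brother.
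\newblock arXiv:2005.05270, 2020.

\bibitem{Pint}
N.~Pintacuda.
\newblock Coupons collectors via the martingales.
\newblock {\em Boll. Unione Mat. Ital., V. Ser., A}, 17:174--177, 1980.

\bibitem{Sau}
J.~C. Saunders.
\newblock The number of $k$-tons in the coupon collector problem.
\newblock arXiv:2005.08915, 2020.

\end{thebibliography}
\end{document}
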